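\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CZ}{\mathbb{C}}
\newcommand{\PZ}{\mathbb{P}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Syzygy ideals of 1-generic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the variety defined by the maximal minors of a $1$-generic matrix $M$ of linear forms. Eisenbud and Popescu conjectured that every nonzero last syzygy $s$ of $X$ has syzygy ideal $I(s)=I_X$, and von Bothmer proved that the two ideals have the same zero set. We prove the conjecture when the entries of $M$ satisfy fewer than $2\codim X$ independent linear relations. This bound is sharp: in every codimension $\ge 3$, for every size of $M$ and every larger number of relations that can occur, the conjecture fails, even scheme-theoretically. In all cases $I_X$ is the integral closure of $I(s)$.
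\end{abstract}

\maketitle

\section{Introduction}

A syzygy $s$ in the first linear strand of a projective variety $X$ involves a well defined space of equations of $X$. These equations generate the syzygy ideal $I(s)\subset I_X$ and cut out the syzygy scheme $\Syz(s)\supset X$. It is natural to ask when a single syzygy already determines $X$.

Eisenbud and Popescu \cite{EP} studied this question for the variety $X$ of maximal minors of an $a\times b$ matrix $M$ of linear forms, where $a\ge b$ and $X$ has the expected codimension $a-b+1$. They proved that $M$ must be $1$-generic if $I(s)=I_X$ for all nonzero last syzygies $s$. They conjectured the converse, and established it for $b=2$ and for syzygies of minimal rank. Using Green's exterior minors \cite{Green}, von Bothmer \cite{vB} showed that for every $1$-generic $M$ the schemes $\Syz(s)$ and $X$ have the same support and the same smooth locus. He named the two obstacles that remain: $\Syz(s)$ might have embedded components, and $I(s)$ might not be saturated. We know of no later progress on the conjecture.

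Here we show that both obstacles occur, and we find the exact numerical range in which the conjecture is true. The relevant invariant is the number $\kappa$ of independent linear relations among the $ab$ entries of $M$. For $1$-generic matrices it takes the values $0,\dots,(a-1)(b-1)$. Our main result, Theorem \ref{main}, says that \emph{the conjecture holds for all $1$-generic matrices with given $a$, $b$ and $\kappa$ if and only if}
\[
   \codim X\le 2 \qquad\text{\emph{or}}\qquad \kappa<2\codim X .
\]
For every other triple $(a,b,\kappa)$ there is a last syzygy scheme with an embedded component. The positive range contains the case $b=2$, and the smallest counterexamples have size $5\times 3$. We also give a $6\times 3$ matrix for which $\Syz(s)=X$ but $I(s)$ is not saturated.

A weaker form of the conjecture is true without any restriction on $\kappa$. By Theorem \ref{reduction}, if $a>b$ then
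\[
   I(s)\cdot I_X^{\,r}=I_X^{\,r+1}\qquad\text{for } r=(a-b-1)(b-1).
\]
So $I_X$ is the integral closure of $I(s)$, where von Bothmer's theorem says that it is the radical. The conjecture itself also holds for multiplication tables of linear series and for general matrices (Remark \ref{general}).

Section \ref{s-prelim} translates the problem into a question about exterior minors. In Section \ref{s-few} we prove that a vanishing exterior minor requires many relations, and in Section \ref{s-many} we construct tensors attaining this bound. Section \ref{s-last} contains the consequences for last syzygies.

\section{Syzygy Ideals and Exterior Minors}\label{s-prelim}

We work over $\CZ$. The projective space of lines in a vector space $V$ is denoted by $|V|$, and $S_kV\subset V^{\otimes k}$ is the space of symmetric tensors. It is spanned by the powers $x^k=x\otimes\dots\otimes x$. Contraction with a linear form $\beta$ is written $\iota_\beta$, with $\iota_\beta x^k=\beta(x)x^{k-1}$. Throughout, $A$ and $B$ are vector spaces of dimensions $a,b\ge1$.

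\begin{defn}
A triple tensor $\gamma\colon A\otimes B\to C$ is {\sl $1$-generic} if its {\sl space of relations} $K=\ker\gamma$ contains no tensor of rank one. We put $\kappa=\dim K$.
\end{defn}

After a choice of bases, $\gamma$ is an $a\times b$ matrix $M$ of linear forms on $\PZ^n=\Proj\Sym C$.

\begin{lem}\label{extend}
A subspace $K\subset A\otimes B$ without rank one tensors has dimension at most $(a-1)(b-1)$. It is contained in such a subspace of dimension exactly $(a-1)(b-1)$.
\end{lem}

\begin{proof}
The Segre variety has dimension $a+b-2$ and misses $|K|$, which gives the bound. If $\dim K<(a-1)(b-1)$, the sums of an element of $K$ and a tensor of rank $\le1$ form a set of dimension at most $\dim K+a+b-1<ab$. Any tensor outside this set can be added to $K$.
\end{proof}

\begin{example}\label{kronecker}
Let $P_m$ be the space of binary forms of degree $m$. The multiplication $P_{a-1}\otimes P_{b-1}\to P_{a+b-2}$ is $1$-generic. By Kronecker's normal form, every $1$-generic tensor $\CZ^m\otimes\CZ^2\to\CZ^{m+1}$ is isomorphic to $P_{m-1}\otimes P_1\to P_m$; see \cite[Lecture 9]{Harris}.
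\end{example}

\begin{defn}
Regard $\Lambda^kA\otimes S_kB$ as a subspace of $\Lambda^k(A\otimes B)$ by
\[
  (v_1\wedge\dots\wedge v_k)\otimes x^k\mapsto (v_1\otimes x)\wedge\dots\wedge(v_k\otimes x).
\]
The restriction of $\Lambda^k\gamma$ is the map of {\sl exterior minors}
\[
  e_k\colon\Lambda^kA\otimes S_kB\to\Lambda^kC .
\]
For $s\in S_kB$ we define $\phi_s\colon\Lambda^kA\to\Lambda^kC$ by $\phi_s(\omega)=e_k(\omega\otimes s)$.
\end{defn}

Thus $\phi_s(\omega)=0$ if and only if $\omega\otimes s$ lies in the ideal $(K)$ of the exterior algebra $\Lambda(A\otimes B)$.

\begin{prop}[Green]\label{green}
If $\gamma$ is $1$-generic, then $e_a$ is injective. Consequently $\phi_s(\omega)\ne0$ whenever $s\neq0$ and $\omega=v_1\wedge\dots\wedge v_k\ne0$.
\end{prop}

\begin{proof}
The first statement is \cite[Proposition 1 of the arXiv version]{Green}. For the second, apply it to $\langle v_1,\dots,v_k\rangle\otimes B$.
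\end{proof}

In two situations it is easy to pass from decomposable to arbitrary $\omega$. For last syzygies the second one is due to Eisenbud and Popescu \cite{EP}.

\begin{lem}\label{domain}
The map $\phi_s$ is injective for all $k$ and all $0\ne s\in S_kB$ if
\begin{enumerate}
\item $A$, $B$, $C$ are subspaces of a commutative $\CZ$-algebra $R$ without zero divisors and $\gamma$ is the multiplication, or
\item $\gamma$ is $1$-generic and $b\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Embed $\Lambda^kA$ and $\Lambda^kC$ in $R^{\otimes k}$ by antisymmetrization. Then $\phi_s(\omega)$ is the product $\omega\cdot s$ in the ring $R^{\otimes k}$, as one checks for $s=x^k$. This ring is a domain because $\CZ$ is algebraically closed.

(2) For $b=1$ we have $K=0$. For $b=2$ it is enough to prove the claim after enlarging $K$ to dimension $a-1$. Then Example \ref{kronecker} and (1) apply.
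\end{proof}

For the rest of this section let $\gamma$ be $1$-generic, $a\ge b$ and $k=a-b$. Fix generators of $\Lambda^aA$ and $\Lambda^bB$. By \cite{E1}, the maximal minors of $M$ generate a prime ideal $I_X$ of codimension $k+1$. Its minimal free resolution is therefore the Eagon--Northcott complex \cite[A2.6]{E2}. In particular, taking minors is an isomorphism
\[
  m\colon\Lambda^bA\to(I_X)_b ,
\]
and the space of {\sl last syzygies} is $S_kB$. Koszul cohomology identifies this space with a subspace of $(I_X)_b\otimes\Lambda^kC$.

\begin{defn}
The {\sl syzygy ideal} $I(s)$ of a last syzygy $s$ is generated by the contractions of $s\in(I_X)_b\otimes\Lambda^kC$ with $\Lambda^kC^*$. The {\sl syzygy scheme} $\Syz(s)\subset\PZ^n$ is the subscheme defined by $I(s)$.
\end{defn}

We quote the conjecture and the following formula in the form given in \cite[Section 3]{vB}.

\begin{conj}[Eisenbud, Popescu]\label{conj}
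If $\gamma$ is $1$-generic, then $I(s)=I_X$ for every last syzygy $s\ne0$.
\end{conj}

\begin{lem}[Eisenbud, Popescu]\label{formula}
Let $\theta_i$ and $\omega_i$ be bases of $\Lambda^bA$ and $\Lambda^kA$ that are dual under the wedge product. Then the Koszul class of $s\in S_kB$ is $\sum_i m(\theta_i)\otimes\phi_s(\omega_i)$.
\end{lem}

\begin{proof}
See \cite[Theorem 2.1 and proof of Theorem 3.1]{EP}.
\end{proof}

For a point $P\in\PZ^n$ let $A_P\subset A$ be the space of those $v$ for which all forms in $\gamma(v\otimes B)$ vanish at $P$. It has dimension $a-\rank M(P)$.

\begin{prop}\label{criterion}
Let $s\neq0$ be a last syzygy.
\begin{enumerate}
\item $I(s)_b=m\bigl((\ker\phi_s)^\perp\bigr)$. So $I(s)=I_X$ if and only if $\phi_s$ is injective.
\item The schemes $\Syz(s)$ and $X$ agree near $P$ if and only if $\phi_s$ is injective on $\Lambda^kA_P$.
\item They agree near every point $P$ with $\rank M(P)\ge b-1$.
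\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{formula}, $m^{-1}(I(s)_b)$ is the image of the transpose of $\phi_s$. This is (1).

The Eagon--Northcott presentation shows that the fibre of the ideal sheaf of $X$ at $P$ is $\Lambda^bA$ modulo the elements $\iota_\alpha\theta$ with $\theta\in\Lambda^{b+1}A$ and $\alpha\in A_P^\perp$. For $\omega\in\Lambda^kA$ we have $\iota_\alpha\theta\wedge\omega=\pm\theta\wedge\iota_\alpha\omega$. Hence the dual of the fibre is
\[
 \{\omega\in\Lambda^kA\mid\iota_\alpha\omega=0\text{ for all }\alpha\in A_P^\perp\}=\Lambda^kA_P .
\]
Now (2) follows from (1) and Nakayama's lemma. In (3) we have $\dim A_P\le k+1$. So all elements of $\Lambda^kA_P$ are decomposable, and Proposition \ref{green} applies.
\end{proof}

Part (3) contains von Bothmer's theorems on the support and the smooth locus, and it uses Green's proposition in the same way as he does.

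\section{Triple Tensors with Few Relations}\label{s-few}

In this section $a$, $b$ and $k\ge1$ are unrelated.

\begin{thm}\label{bound}
Let $K\subset A\otimes B$ be a subspace without rank one tensors. If $\omega\otimes s\in(K)$ for some $0\ne\omega\in\Lambda^kA$ and $0\ne s\in S_kB$, then $\dim K\ge 2k+2$.
\end{thm}

We will show that a smallest counterexample contains a large family of tensors of rank two, and that $K$ has no room for such a family. The family comes from general quotients of $A$, a device that Green uses in \cite[Corollary 5 of the arXiv version]{Green}. The condition $\omega\otimes s\in(K)$ is preserved by three operations.

\smallskip\noindent{\sl Restriction.} If $\omega\in\Lambda^kA'$ and $s\in S_kB'$ for subspaces $A'\subset A$ and $B'\subset B$, we may replace $K$ by $K\cap(A'\otimes B')$. Indeed, exterior powers preserve injections.

\smallskip\noindent{\sl Projection.} We may replace $A$ by a quotient, and $\omega$ and $K$ by their images.

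\smallskip\noindent{\sl Contraction.} If $\alpha\otimes\beta\in A^*\otimes B^*$ annihilates $K$, then $\iota_\alpha\omega\otimes\iota_\beta s\in(K)$. Indeed, this element is $\iota_{\alpha\otimes\beta}(\omega\otimes s)$, and $\iota_{\alpha\otimes\beta}$ is an antiderivation that kills $K$.

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose the theorem is false. Among the counterexamples for all $k$ choose one with $a+b$ minimal, and let $\kappa=\dim K$. By restriction, $\iota_\alpha\omega\ne0$ and $\iota_\beta s\ne0$ for all nonzero $\alpha\in A^*$ and $\beta\in B^*$. By Proposition \ref{green}, $\omega$ is not decomposable. Together with Lemma \ref{domain} this gives
\begin{equation}\label{numbers}
   2\le k\le a-2,\qquad b\ge3,\qquad \kappa\le 2k+1\le 2a-3 .
\end{equation}
If $a=k+2$, we define an alternating form on $A$ by
\[
   \eta(v,v')=v\wedge v'\wedge\omega\in\Lambda^aA\cong\CZ .
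\]
It has rank at least $4$, since $\omega$ is not decomposable. For $\alpha\in A^*$ put $K(\alpha)=\iota_\alpha K\subset B$. For a tensor $t$ of rank two let $V_t\subset A$ and $L_t\subset B$ be the planes with $t\in V_t\otimes L_t$.

\medskip\noindent{\sl Step 1. For every $\alpha$, either $K(\alpha)=B$ or $\dim K(\alpha)\le1$.}

Otherwise choose $\beta\ne0$ vanishing on $K(\alpha)$. Contract with $\alpha\otimes\beta$ and restrict to $\ker\alpha$. The new space of relations has dimension $\kappa-\dim K(\alpha)\le2(k-1)+1$, so we obtain a smaller counterexample.

\medskip\noindent{\sl Step 2. There is an irreducible closed set $\Sigma\subset|K|$ of tensors of rank two whose planes $V_t$ cover $A$. If $a=k+2$, we can also arrange that $\eta|_{V_t}=0$ for all $t\in\Sigma$.}

For general $v\in A$ the image $\bar\omega\in\Lambda^k(A/v)$ is nonzero. If $a>k+2$, put $U=A/v$. If $a=k+2$, then $\bar\omega$ is decomposable, and we let $U\subset A/v$ be the corresponding $k$-dimensional subspace. Project to $A/v$ and restrict to $U$. By minimality the resulting space of relations contains a rank one tensor $\bar v'\otimes y$ with $\bar v'\in U$. It lifts to a tensor
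\[
   t=v'\otimes y+v\otimes x\in K ,
\]
which must have rank two. So $v\in V_t$. If $a=k+2$, then $\bar v'\wedge\bar\omega=0$, that is, $\eta(v,v')=0$.

The tensors of rank two, with $\eta|_{V_t}=0$ if $a=k+2$, form a closed subset of $|K|$. Each of its components sweeps out a closed subset of $|A|$, so one of them sweeps out all of $|A|$. This proves Step 2.

\medskip
Put $d=\dim\Sigma$. The covering property gives $d\ge a-2$. For $\alpha\ne0$ it also shows that $\iota_\alpha t$ is a nonzero element of $L_t$ for general $t\in\Sigma$. Hence $K(\alpha)\ne0$, and
\begin{equation}\label{concurrent}
   K(\alpha)=\langle p\rangle\quad\Longrightarrow\quad p\in L_t\ \text{ for all }t\in\Sigma .
\end{equation}

\medskip\noindent{\sl Step 3. The plane $L_t$ is not constant on $\Sigma$.}

Suppose that $L_t=L$ for all $t$. Then $K_L=K\cap(A\otimes L)$ has dimension at least $d+1\ge a-1$, hence exactly $a-1$. By Example \ref{kronecker} we may identify $A\otimes L\to(A\otimes L)/K_L$ with $P_{a-1}\otimes P_1\to P_a$.

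Choose $0\ne\beta\in L^\perp$. Then $\dim\iota_\beta K\le\kappa-(a-1)\le a-2$, so there is a line in $|A^*|$ whose points $\alpha$ annihilate $\iota_\beta K$. For these $\alpha$ we have $K(\alpha)\subset\ker\beta$, and so $\dim K(\alpha)\le1$ by Step 1. Thus $\alpha\otimes\beta'$ annihilates $K_L$ for some $0\ne\beta'\in L^*$. It induces a linear form on $P_a$ that vanishes on $l\cdot P_{a-1}$, where $\langle l\rangle=\ker\beta'$. Up to a scalar this form is evaluation at the zero of $l$, and then the same is true of $\alpha$. So our line lies on the rational normal curve of evaluations in $|P_{a-1}^*|$. This is impossible, as $a\ge4$.

\medskip\noindent{\sl Step 4. There is an $\alpha$ with $\dim K(\alpha)=1$.}

Otherwise $K(\alpha)=B$ for all $\alpha\ne0$. Equivalently, $\iota_\beta\colon K\to A$ is surjective for all $\beta\ne0$. The subscheme
\[
   Z=\{(t,\beta)\mid\iota_\beta t=0\}\subset|K|\times|B^*|
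\]
is then a projective bundle over $|B^*|$, of total dimension $\kappa-a+b-2\le a+b-5$. It contains the closed set of pairs with $t\in\Sigma$ and $\beta\in L_t^\perp$, which has dimension $d+b-3\ge a+b-5$. So the two sets coincide and $\kappa=2a-3$. By \eqref{numbers}, $a=k+2$.

Now $Z$ is a smooth complete intersection of $a$ divisors of type $(1,1)$. The Koszul complex resolves $\mathcal I_Z(2,0)$ by sums of line bundles $\sO(2-i,-i)$ with $1\le i\le a$. These have no cohomology: for $i\le2$ because $b\ge3$, and for $i\ge3$ because $1\le i-2\le\kappa-1$. Therefore no quadric in $|K|$ contains $\Sigma$.

The quadratic forms $t\mapsto\eta(\iota_\beta t,\iota_{\beta'}t)$ vanish on $\Sigma$, hence on $K$. Polarizing, we find
\[
   \eta(\iota_\beta t,\iota_{\beta'}t')+\eta(\iota_\beta t',\iota_{\beta'}t)=0
   \qquad(t,t'\in K,\ \beta,\beta'\in B^*).
\]
Take $t\in\Sigma$ and $0\ne\beta\in L_t^\perp$. The first term vanishes and $\iota_\beta K=A$, so $\eta(A,V_t)=0$. Since the $V_t$ cover $A$, we get $\eta=0$, a contradiction.

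\medskip\noindent{\sl Step 5. The structure of $K$.}

Let $K(\alpha)=\langle p\rangle$ be as in Step 4. By \eqref{concurrent} and Step 3, no other line of $B$ occurs in this way. Let $A_1\subset A$ be the common kernel of all $\alpha$ with $K(\alpha)\subset\langle p\rangle$, and put $a_1=\dim A_1$. Then
\begin{equation}\label{full}
   K(\alpha)=B\qquad\text{whenever }\alpha|_{A_1}\ne0 .
\end{equation}
Write $B=\bar B\oplus\langle p\rangle$. Since $K\cap(A\otimes p)=0$, we have
\[
   K=\{z+u(z)\otimes p\mid z\in\bar K\}
\]
for a subspace $\bar K\subset A_1\otimes\bar B$ of dimension $\kappa$ and a linear map $u\colon A_1\otimes\bar B\to A$. In particular $A_1\neq0$. By \eqref{full} we get $b\le\kappa\le a_1(b-1)$, so $a_1\ge2$. Also by \eqref{full}, the annihilator $\bar K^\perp\subset A_1^*\otimes\bar B^*$ contains no rank one tensors.

By \eqref{concurrent}, the isomorphism $K\cong\bar K$ identifies $\Sigma$ with a subvariety of the Segre variety $|A_1|\times|\bar B|$. Let $\delta=a_1+b-3-d$ be its codimension there. For $v\otimes y\in\Sigma$ consider the map
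\[
   \bar K\to(A_1/v)\otimes(\bar B/y).
\]
Its kernel contains the affine tangent space of $\Sigma$, so it has dimension at least $d+1$. The annihilator of its image lies in $\bar K^\perp$, so by Lemma \ref{extend} the image has dimension at least $a_1+b-4$. Hence
\[
   2d+\delta\le\kappa\le2k+1\le2(a-2)+1\le2d+1 .
\]
This forces $d=k=a-2$ and $\delta\le1$.

If $\delta=0$, then $\bar K^\perp=0$. If $\delta=1$, each nonzero element of $\bar K^\perp$ is an irreducible bilinear form vanishing on the divisor $\Sigma$, and so it is the equation of $\Sigma$. In both cases
\[
   \delta\ge\dim\bar K^\perp=a_1(b-1)-\kappa\ge(a_1-2)(b-3)+2\delta-1 .
\]
We conclude that $\dim\bar K^\perp=\delta$ and
\begin{equation}\label{small}
   (a_1-2)(b-3)\le1,\qquad a+\delta=a_1+b-1 .
\end{equation}
Let $h\colon A_1\otimes\bar B\to\CZ^\delta$ be a map with kernel $\bar K$. Its zero locus on the Segre variety is $\Sigma$.

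\medskip\noindent{\sl Step 6. The contradiction.}

Define $\mu\colon A_1\otimes B\to A\oplus\CZ^\delta$ by
\[
   \mu\bigl(v\otimes(y+\lambda p)\bigr)=\bigl(u(v\otimes y)-\lambda v,\ h(v\otimes y)\bigr)
   \qquad(y\in\bar B,\ \lambda\in\CZ).
\]
Its kernel is $K\cap(A_1\otimes B)$, so $\mu$ is $1$-generic. Regard $\mu$ as a $b\times(a_1+b-1)$ matrix of linear forms in $v\in A_1$. Its maximal minors vanish only at $v=0$, which is a locus of the expected codimension $a_1$. By the Buchsbaum--Rim complex \cite[A2.6]{E2}, the syzygies among its columns are generated by vectors of forms of degree $b$. In particular there is no nonzero linear syzygy.

For $t\in\Sigma$ corresponding to $v\otimes y$ we have $V_t=\langle v,u(v\otimes y)\rangle$. By Step 2 the form $\eta(v,u(v\otimes y))$ of bidegree $(2,1)$ vanishes on $\Sigma$. So it equals $\ell(v)h(v\otimes y)$ for some $\ell\in A_1^*$, where this term is zero if $\delta=0$. This says that $(\eta(v,\cdot),-\ell(v))$ is a linear syzygy of $\mu$. Therefore $\eta(A_1,A)=0$, and
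\[
   4\le\rank\eta\le a-a_1=b-1-\delta .
\]
Now \eqref{small} gives $a_1=2$.

By Example \ref{kronecker} we can identify $\mu$ with $P_1\otimes P_{b-1}\to P_b$. Choose a nonzero $v\in A_1=P_1$ that does not divide $p\in B=P_{b-1}$. The hyperplane $\mu(v\otimes B)$ then meets $\mu(A_1\otimes p)=A_1\oplus0$ exactly in $\langle v\rangle\oplus0$. Let $\alpha\in A^*$ be the restriction of its equation to $A\oplus0$. Thus $\ker\alpha\cap A_1=\langle v\rangle$.

By \eqref{full} there is a $z\in\bar K$ with $\iota_\alpha(z+u(z)\otimes p)=p$, that is, $\iota_\alpha z=0$ and $\alpha(u(z))=1$. The first equation gives $z=v\otimes y$ for some $y\in\bar B$. But then $(u(z),0)=\mu(v\otimes y)$ lies in our hyperplane, so $\alpha(u(z))=0$. This contradiction completes the proof.
\end{proof}

\section{Triple Tensors with Vanishing Exterior Minors}\label{s-many}

We now show that Theorem \ref{bound} is sharp for every $k\ge2$. We start with an explicit family.

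\begin{example}\label{blocks}
Let $k\ge2$, and let $g,h\in SL_k(\CZ)$ have no common invariant subspace other than $0$ and $\CZ^k$. For instance, let $g$ be diagonal with distinct eigenvalues and let $h$ be a signed cyclic permutation matrix. With three columns $\mathbf x,\mathbf y,\mathbf z$ of $k$ variables each, form the $2k\times3$ matrix
\[
   M=\begin{pmatrix}\mathbf x&\mathbf y&\mathbf z\\ \mathbf y&g\mathbf z&h\mathbf x\end{pmatrix}.
\]
Suppose $(u,v)M\lambda=0$ for a row vector $(u,v)\ne0$ and $0\neq\lambda\in\CZ^3$. Then
\[
   \lambda_1u+\lambda_3vh=\lambda_2u+\lambda_1v=\lambda_3u+\lambda_2vg=0 .
\]
These equations force $u$, $v$ and all $\lambda_i$ to be nonzero, and then $v$ is a common left eigenvector of $g$ and $h$. There is no such vector, so $M$ is $1$-generic.

Let $s=b_1^k+b_2^k+b_3^k$, where $b_1,b_2,b_3$ is the basis of $B$. Let $\omega_1$ and $\omega_2$ be the wedge products of the first and of the last $k$ basis vectors of $A$. Since $\det g=\det h=1$,
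\[
  \phi_s(\omega_1)=x_1\wedge\dots\wedge x_k+y_1\wedge\dots\wedge y_k+z_1\wedge\dots\wedge z_k=\phi_s(\omega_2).
\]
So $\phi_s$ is not injective.
\end{example}

This example has $3k$ relations, which is optimal only for $k=2$. For larger $k$ we use two conics.

Let $\dim B=3$. Choose isomorphisms $D_1,D_2$ from $B$ to the space of symmetric $2\times2$ matrices such that the smooth conics $Q_j=\{\det D_j=0\}\subset|B|$ meet in four distinct points. No three of these points are collinear, so they have representatives with $p_1+p_2+p_3+p_4=0$. Write $D_j(p_i)=y_{ij}y_{ij}^T$ with $y_{ij}\in\CZ^2$. For each $j$ the four vectors $y_{ij}$ are pairwise independent, and
\begin{equation}\label{squares}
   \sum_{i=1}^4y_{ij}\otimes y_{ij}=0 .
\end{equation}
We write $[y,y']$ for the determinant of two vectors in $\CZ^2$.

\begin{lem}\label{seed}
For $k\ge3$ there are a $1$-generic tensor $\gamma_0\colon F\otimes B\to G$ with $\dim F=k-2$ and $\dim G=k$, and linear maps $\pi_j\colon F\to\CZ^2$ and $\rho_j\colon G\to\CZ^2$ for $j=1,2$, such that
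\begin{enumerate}
\item $\rho_j\gamma_0(f\otimes x)=D_j(x)\pi_jf$ for all $f$ and $x$, and $D_j(p_1)\pi_j\ne0$;
\item for each $i$, the two forms $\xi_{ij}=[y_{ij},\rho_j(\cdot)]\in G^*$ are a basis of the annihilator of $G_i=\gamma_0(F\otimes p_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau(f\otimes x)=(D_1(x)\pi_1f,\,D_2(x)\pi_2f)\in\CZ^2\oplus\CZ^2$. For fixed nonzero $f$ and $x$, the equation $\tau(f\otimes x)=0$ imposes four, three or two linear conditions on $(\pi_1,\pi_2)$, according as $x$ lies on none, one or both of the conics. The set of all solutions $(f,x,\pi_1,\pi_2)$ thus has codimension $4$. Choose $\pi_1,\pi_2$ general. Then $D_j(p_1)\pi_j\neq0$, and the zero locus of $\tau$ in $|F|\times|B|$ has dimension at most $k-5$. It is empty for $k\le4$.

If $k\ge4$, append $k-4$ general bilinear forms to $\tau$. This gives a $1$-generic tensor $\gamma_0$ with values in $G=\CZ^2\oplus\CZ^2\oplus\CZ^{k-4}$. If $k=3$, let $\gamma_0=\tau$ and let $G\cong B$ be its image. In both cases let $\rho_1,\rho_2$ be the projections to the two copies of $\CZ^2$. Then (1) holds, and it implies that the $\xi_{ij}$ vanish on $G_i$. As $G_i$ has codimension $2$, it remains to see that $\xi_{i1}$ and $\xi_{i2}$ are independent.

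This is clear for $k\ge4$. For $k=3$ let $F=\langle f\rangle$. Then $\xi_{ij}$ is the nonzero form $x\mapsto[y_{ij},D_j(x)\pi_jf]$ on $B$. It vanishes at $p_i$ and at the point $r_j\in Q_j$ with $D_j(r_j)\pi_jf=0$. The $r_j$ are general points of the two conics, so $p_i,r_1,r_2$ are not collinear. Hence the two forms are independent.
\end{proof}

\begin{thm}\label{sharp}
For every $k\ge2$ there are a $1$-generic tensor $\gamma$ with $a=k+2$, $b=3$ and $\kappa=2k+2$, and a nonzero $s\in S_kB$, such that $\phi_s$ is not injective.
\end{thm}

\begin{proof}
For $k=2$ take Example \ref{blocks}. For $k\ge3$ start from Lemma \ref{seed}. Fix a generator $\omega_0$ of $\Lambda^{k-2}F$, and let $\theta_i$ be the generator of $\Lambda^{k-2}G_i$ that corresponds to it under $f\mapsto\gamma_0(f\otimes p_i)$. Use a generator of $\Lambda^kG$ to identify $\Lambda^{k-1}G$ with $G^*$. Wedging with $\theta_i$ is then an isomorphism $G/G_i\to G_i^\perp$. So we can choose $n_{ij}\in G$ with
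\[
   \theta_i\wedge n_{ij}=\xi_{ij},
\]
and $n_{i1},n_{i2}$ form a basis of $G/G_i$.

For $y=(y',y'')^T\in\CZ^2$ put $y^\perp=(y'',-y')^T$ and $x_j(y)=D_j^{-1}(yy^T)$. Thus $x_j$ parametrizes $Q_j$, and $y^\perp$ spans the kernel of $D_j(x_j(y))$ if $y\neq0$. The tensors $y^\perp\otimes x_j(y)$ parametrize a twisted cubic. Any four distinct points on it are independent, so there are linear maps
\[
   N_j\colon\CZ^2\otimes B\to G\qquad\text{with}\qquad N_j(y_{ij}^\perp\otimes p_i)=n_{ij}.
\]
Consider the binary quartics
\[
   q_j(y)=\bigl[y,\ \rho_jN_j(y^\perp\otimes x_j(y))\bigr].
\]
We have $q_j(y_{ij})=\xi_{ij}(n_{ij})=\theta_i\wedge n_{ij}\wedge n_{ij}=0$. We are still free to add $\gamma_0(f\otimes p_1)$ to $n_{1j}$. This changes $q_j$ by $c(y)[y,D_j(p_1)\pi_jf]$, where $c$ is the cubic form with values $1,0,0,0$ at $y_{1j},\dots,y_{4j}$. By Lemma \ref{seed}(1) we may therefore assume $q_j\ne0$. Then $q_j$ vanishes only on the multiples of the four vectors $y_{ij}$.

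Let $U_1,U_2,Y_1,Y_2$ be copies of $\CZ^2$, and put
\[
   A=F\oplus U_1\oplus U_2,\qquad C=G\oplus Y_1\oplus Y_2 .
\]
Extend $\gamma_0$ to $\gamma\colon A\otimes B\to C$ by
\[
   \gamma(u\otimes x)=N_j(u\otimes x)+D_j(x)u\in G\oplus Y_j\qquad(u\in U_j).
\]

We claim that $\gamma$ is $1$-generic. Suppose that $\gamma((f+u_1+u_2)\otimes x)=0$ with $x\ne0$. Then $D_j(x)u_j=0$ for $j=1,2$. Since $\gamma_0$ is $1$-generic, it suffices to show that $u_1=u_2=0$. This is clear if $x$ lies on neither conic. If $x=p_i$, then $u_j$ is a multiple of $y_{ij}^\perp$, and we use that $n_{i1},n_{i2}$ are independent modulo $G_i$. Finally let $x=x_j(y)$ lie on $Q_j$ only. Then $u_{3-j}=0$ and $u_j=\lambda y^\perp$, so
\[
   \gamma_0(f\otimes x)+\lambda N_j(y^\perp\otimes x)=0 .
\]
Applying $[y,\rho_j(\cdot)]$ gives $\lambda q_j(y)=0$, and so $\lambda=0$. This proves the claim. As $\dim C=k+4=a+b-1$, Lemma \ref{extend} shows that $\gamma$ is surjective and $\kappa=2k+2$.

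Let $s=p_1^k+\dots+p_4^k$. It is nonzero, because some form of degree $k$ vanishes at exactly three of the $p_i$. Let $\epsilon_j$ be the standard generator of $\Lambda^2U_j$ and put $\omega_j=\omega_0\wedge\epsilon_j$. If $w\in U_j$ satisfies $y_{ij}^Tw=1$, then $\epsilon_j=y_{ij}^\perp\wedge w$ and $D_j(p_i)w=y_{ij}$. Hence
\[
   e_k(\omega_j\otimes p_i^k)=\theta_i\wedge n_{ij}\wedge\bigl(N_j(w\otimes p_i)+y_{ij}\bigr)
   \in\Lambda^kG\oplus(\Lambda^{k-1}G\otimes Y_j).
\]
The second component of $\phi_s(\omega_j)$ is therefore $\sum_i\xi_{ij}\otimes y_{ij}$. This vanishes by \eqref{squares}, since $\xi_{ij}$ depends linearly on $y_{ij}$. So $\phi_s$ maps the independent vectors $\omega_1$ and $\omega_2$ into the line $\Lambda^kG$, and it is not injective.
\end{proof}

\section{Last Syzygies of $1$-generic Matrices}\label{s-last}

We return to the determinantal variety $X$ and put $k=a-b=\codim X-1$.

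\begin{thm}\label{main}
Let $a\ge b\ge1$ and $0\le\kappa\le(a-1)(b-1)$. Consider all $1$-generic tensors $\gamma\colon A\otimes B\to C$ with $\dim\ker\gamma=\kappa$, and all nonzero last syzygies $s$ of their determinantal varieties $X$. The following are equivalent:
\begin{enumerate}
\item $I(s)=I_X$ for all $\gamma$ and $s$;
\item $\Syz(s)=X$ as schemes for all $\gamma$ and $s$;
\item $a-b\le1$ or $\kappa\le2(a-b)+1$.
\end{enumerate}
If {\rm(3)} fails, there are a surjective $\gamma$ and an $s$ such that $\Syz(s)$ has an embedded component. In particular, Conjecture \ref{conj} holds for all $1$-generic $a\times b$ matrices if and only if $b\le2$ or $a\le b+1$.
\end{thm}

\begin{proof}
Assume (3). Then $\phi_s$ is injective: this is trivial for $k=0$, it is the definition of $1$-genericity for $k=1$, and it is Theorem \ref{bound} otherwise. So (1) holds by Proposition \ref{criterion}. Clearly (1) implies (2).

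Now assume that $k\ge2$ and $\kappa\ge2k+2$. Then $b\ge3$, because $(a-1)(b-1)\le k+1$ for $b\le2$. Choose subspaces $A'\subset A$ and $B'\subset B$ of dimensions $k+2$ and $3$. Theorem \ref{sharp} gives a subspace $K_0\subset A'\otimes B'$ of dimension $2k+2$ without rank one tensors, together with nonzero $\omega\in\Lambda^kA'$ and $s\in S_kB'$ such that $\omega\otimes s\in(K_0)$.

Use Lemma \ref{extend} to enlarge $K_0$ twice without creating rank one tensors: first to $K_1\subset A'\otimes B$ of codimension $k+b+1=a+1$, and then to $K_2\subset A\otimes B$ of codimension $a+b-1$. Choose $K$ of dimension $\kappa$ with $K_0\subset K\subset K_2$, and let $\gamma$ be the projection to $C=(A\otimes B)/K$. Then $\gamma$ is $1$-generic and $\phi_s(\omega)=0$.

The image of $A'\otimes B$ in $(A\otimes B)/K_2$ has dimension at most $a+1<a+b-1$. Hence $\gamma(A'\otimes B)\ne C$, and there is a point $P\in\PZ^n$ with $A'\subset A_P$. By Proposition \ref{criterion}(2), the schemes $\Syz(s)$ and $X$ differ at $P$. So (2) fails.

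The scheme $X$ is integral. At its smooth points $M$ has rank $b-1$, since all maximal minors vanish to second order where the rank is smaller. By Proposition \ref{criterion}(3), $\Syz(s)$ is supported on $X$ and generically reduced. Since it differs from $X$, it has an embedded component.

For the last statement, note that $(a-1)(b-1)\ge2k+4$ if $b\ge3$.
\end{proof}

The second obstacle named in \cite{vB} occurs as well.

\begin{example}
Take $k=3$ in Example \ref{blocks}. Then $M$ is a $1$-generic $6\times3$ matrix on $\PZ^8$, and $s=b_1^3+b_2^3+b_3^3$ is a last syzygy with $I(s)\ne I_X$. Suppose that $M$ has rank one at some point $P$, say $M(P)=\binom{u}{v}(\lambda_1,\lambda_2,\lambda_3)$ with $u,v\in\CZ^3$. Then
\[
   \lambda_2u=\lambda_1v,\qquad\lambda_3gu=\lambda_2v,\qquad\lambda_1hu=\lambda_3v ,
\]
and as before $u$ is a common eigenvector of $g$ and $h$. This is impossible, so $M$ has rank at least $2$ everywhere. By Proposition \ref{criterion}(3) we have $\Syz(s)=X$ as schemes. Thus $I(s)$ is not saturated.
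\end{example}

\begin{rem}\label{general}
Counterexamples are special. By Lemma \ref{domain}(1), Conjecture \ref{conj} holds for the multiplication of any two linear series on an integral variety. Moreover, the condition that $e_k(\omega\otimes s)\ne0$ for all nonzero $\omega$ and $s$ is open in $\gamma$, because $|\Lambda^kA|\times|S_kB|$ is complete. It is satisfied by $P_{a-1}\otimes P_{b-1}\to P_{a+b-2}\subset C$. So the conjecture holds for a general $\gamma$ whenever $\dim C\ge a+b-1$.
\end{rem}

Finally we strengthen von Bothmer's theorem for all $1$-generic matrices. The use of the $a$-invariant to compute reduction numbers of ideals of maximal minors is known; see Miyazaki \cite{Miyazaki}.

\begin{thm}\label{reduction}
Let $\gamma$ be $1$-generic with $a>b$, let $s\ne0$ be a last syzygy, and put $r=(a-b-1)(b-1)$. Then
\[
   I(s)\cdot I_X^{\,r}=I_X^{\,r+1}.
\]
In particular $I_X$ is the integral closure of $I(s)$.
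\end{thm}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of the Grassmannian of decomposable vectors in $|\Lambda^kA|$, so that $R_1=(\Lambda^kA)^*=\Lambda^bA$. The maximal minors of $M$ satisfy the Pl\"ucker relations. Hence $m$ extends to a ring homomorphism $R\to\Sym C$, and the image of $R_j$ generates $I_X^{\,j}$.

By Proposition \ref{green}, the linear system $H=(\ker\phi_s)^\perp\subset R_1$ has no base point on the Grassmannian. So it contains a system of parameters of $R$. The ring $R$ is Cohen--Macaulay of dimension $kb+1$ with canonical module $R(-a)$; see \cite{BV,BH}. Its quotient by a linear system of parameters therefore has top degree $kb+1-a=r$. Thus $R_{r+1}=H\cdot R_r$. Since $m(H)$ generates $I(s)$ by Proposition \ref{criterion}(1), the formula follows. It shows that $I_X$ is integral over $I(s)$, and $I_X$ is integrally closed because it is prime.
\end{proof}

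We do not claim that the exponent $r$ is optimal.

\end{document}
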